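\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tN}{\tilde{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}[1][Proof]{\noindent\emph{#1:}}{ $\Box$\par\medskip}

\begin{document}
\title{A short proof of scattering below the ground state for the mass critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that the focusing, mass critical nonlinear Schr\"odinger equation on $\R^{d}$, $d \geq 1$, is globally well-posed and scatters for all $L^{2}$ data with less mass than the ground state. After the standard reduction to an almost periodic solution, the argument is self-contained. The long time Strichartz estimates, which the original proof takes from three other papers, are replaced by one inequality for the increments $e^{-ih \cdot \xi(t)} u(t, x + h) - u(t,x)$. The interaction Morawetz estimate is proved for all $d$ at once, with the weight $(\ell(t)^{2} + |x - y|^{2})^{1/2}$.

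\section{Introduction}

Let $d \geq 1$, $p = 2 + \frac{4}{d}$ and $F(z) = |z|^{4/d} z$, and write $\| \cdot \|_{r}$ for the norm of $L^{r}(\R^{d})$. We study the focusing initial value problem
\begin{equation}\label{nls}
i u_{t} + \Delta u = -F(u), \qquad u(0) = u_{0} \in L^{2}(\R^{d}).
\end{equation}
The rescalings $u \mapsto \lambda^{d/2} u(\lambda^{2} t, \lambda x)$ and the Galilean transformations
\begin{equation}\label{gal}
u \mapsto e^{-it|\xi_{0}|^{2}} e^{-ix \cdot \xi_{0}} u(t, x + 2t \xi_{0})
\end{equation}
send solutions to solutions without changing the mass $\| u(t) \|_{2}^{2}$. The energy is
$$E(f) = \frac{1}{2} \| \nabla f \|_{2}^{2} - \frac{d}{2(d + 2)} \| f \|_{p}^{p}.$$

\begin{definition}
A solution on an interval $I$ is a function that lies in $C(J; L^{2}) \cap L^{p}(J \times \R^{d})$ for all compact $J \subset I$ and obeys the Duhamel formula for \eqref{nls}. A global solution scatters if $e^{-it\Delta} u(t)$ converges in $L^{2}$ as $t \to +\infty$ and as $t \to -\infty$.
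\end{definition}

\begin{theorem}\label{local}
Each $u_{0} \in L^{2}$ has a unique solution of maximal lifespan $I$. It conserves mass and depends continuously on $u_{0}$ on compact subintervals of $I$. If $u \in L^{p}(I \times \R^{d})$, then $I = \R$ and $u$ scatters. If $u_{0} \in H^{1}$, then $u \in C(I; H^{1})$ and $E(u(t))$ is constant.
\end{theorem}

\begin{pf} See \cite{CW} and \cite{Caz}. \end{pf}

Large solutions need not scatter. The ground state $Q$ is the positive radial $H^{1}$ solution of $\Delta Q + Q^{1 + 4/d} = Q$ (see \cite{BL}, \cite{Kw}), and $e^{it} Q$ solves \eqref{nls}. Scattering for radial data of smaller mass was obtained in \cite{KTV} for $d = 2$ and in \cite{KVZ} for $d \geq 3$. Dodson settled the defocusing problem in \cite{D3}, \cite{D2}, \cite{D1}, and then proved the following result in \cite{D}. Our purpose is to give a simpler proof of it.

\begin{theorem}[Dodson]\label{main}
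Let $d \geq 1$ and $\| u_{0} \|_{2} \leq m_{*} < \| Q \|_{2}$. Then the solution of \eqref{nls} is global, scatters, and satisfies $\| u \|_{L^{p}(\R \times \R^{d})} \leq C(d, m_{*})$.
\end{theorem}

The threshold enters only through the sharp Gagliardo--Nirenberg inequality.

\begin{theorem}\label{GN}
For $f \in H^{1}(\R^{d})$,
$$\frac{d}{d + 2} \| f \|_{p}^{p} \leq \Big( \frac{\| f \|_{2}}{\| Q \|_{2}} \Big)^{4/d} \| \nabla f \|_{2}^{2}.$$
\end{theorem}

\begin{pf} See \cite{W}. \end{pf}

\noindent \textbf{Outline of the Proof.} We begin, as \cite{D} does, with the concentration compactness reduction.

\begin{theorem}\label{reduction}
If Theorem \ref{main} is false, there is a solution $u$ on $[0, \infty)$ with $0 < m_{0} := \| u(t) \|_{2} < \| Q \|_{2}$, and there are $N(t) \in (0,1]$ and $x(t), \xi(t) \in \R^{d}$, with the following properties. The constants depend on $u$.

1. For each $\eta > 0$ there is $C(\eta)$ such that for all $t \geq 0$,
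\begin{equation}\label{AP}
\int_{|x - x(t)| \geq C(\eta)/N(t)} |u(t,x)|^{2} dx + \int_{|\zeta - \xi(t)| \geq C(\eta) N(t)} |\hat{u}(t, \zeta)|^{2} d\zeta \leq \eta.
\end{equation}

2. There is $\delta_{0} > 0$ such that $N(t) \sim N(s)$ and $|\xi(t) - \xi(s)| \lesssim N(s)$ whenever $|t - s| \leq \delta_{0} N(s)^{-2}$.

3. For each compact interval $J$, $\int_{J} N^{2} dt \lesssim \int_{J} \| u(t) \|_{p}^{p} \, dt \lesssim 1 + \int_{J} N^{2} dt$.
\end{theorem}

\begin{pf} The almost periodic solution is constructed in \cite[Theorem 1.13]{TVZ}. After a time translation, $N \leq 1$ on $[0, \infty)$ in each of the three scenarios of \cite[Theorem 5.24]{KV}, which originate in \cite{KTV}. Properties 2 and 3 are \cite[Lemmas 5.18 and 5.21]{KV}. \end{pf}

Theorems \ref{local}, \ref{GN}, \ref{reduction} and the Strichartz estimates are the only results we quote. All of them are also used in \cite{D}.

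The work lies in excluding $u$. In \cite{D} this is done by a frequency truncated interaction Morawetz estimate when $\int_{0}^{\infty} N^{3} dt = \infty$, and by additional regularity and conservation of energy when $\int_{0}^{\infty} N^{3} dt < \infty$. Both the bound on the truncation error and the additional regularity rest on the long time Strichartz estimates of \cite{D3}, \cite{D2}, \cite{D1}. For $d = 1, 2$ these are long arguments in spaces built from $U^{p}$ and $V^{p}$.

We keep the two cases, but replace the long time Strichartz estimates by an inequality for the increments $w_{h}(t,x) = e^{-ih \cdot \xi(t)} u(t, x + h) - u(t,x)$:
\begin{equation}\label{intro}
\sup_{J} \| w_{h} \|_{2} + \| |u|^{2/d} w_{h} \|_{L^{2}(J \times \R^{d})} \lesssim \inf_{J} \| w_{h} \|_{2} + |h| \Big( \sup_{J} N + \int_{J} N^{3} dt \Big).
\end{equation}
The nonlinear term in the equation for $w_{h}$ is bounded pointwise by a potential times $|w_{h}|$. So we never have to expand $F(u)$ into frequency interactions or apply a fractional chain rule, and a weighted $L^{2}$ norm suffices. Letting $h \to 0$ in \eqref{intro} gives the additional regularity. Averaging in $h$ bounds the truncation error.

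The Morawetz estimate is also simpler. The weight in \cite{D} is built from an average of cutoffs over all translates, and coercivity is proved on each translate. We use an explicit convex weight. Its kinetic term is pointwise nonnegative, so we may discard all of it outside a single ball about $x(t)$.

Several ideas are borrowed. From \cite{D} we take the time dependent Morawetz scale, its smoothing by removal of peaks, the choice of a Galilean frame with zero local momentum, and the final energy argument. Interaction Morawetz estimates and their frequency truncation go back to \cite{CKSTT1}, \cite{CKSTT2}, and a weight of our shape occurs in \cite{Nak}. Induction on frequency with subdivision of time comes from \cite{D3}. The use of interaction identities (\cite{PV}, \cite{CGT}) for bilinear estimates within that induction comes from \cite{D2}, \cite{D1}. Our bilinear lemma is the known density-flux argument; see \cite{IT}, \cite{TZ}, \cite{SZ}. The commutator is treated as in Constantin, E and Titi \cite{CET}.

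Two recent papers are close to this one. Liu \cite{Liu} proves a long time estimate for increments in \emph{time} for the equation with an inverse square potential in $d \geq 3$, and uses it for the same two purposes. Our treatment of $d \geq 3$ in Lemma \ref{step} is parallel to that argument. That paper takes Theorem \ref{main} as an input. Wang \cite{Wang} reproves the \emph{defocusing} theorem for $d = 2$ by a modified energy and bilinear virial estimates. That proof needs no concentration compactness, and it uses a supremum over translates much like our norm $Y$.\medskip

\noindent \textbf{Outline of the Paper:} Section 2 contains the linear and bilinear estimates. Section 3 proves \eqref{intro}. Section 4 smooths the frequency scale, and Section 5 proves the Morawetz estimate. In Section 6 we bound its error terms and finish the proof.

\section{The Linear Schr\"odinger Equation}

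From now on $u$ is the solution in Theorem \ref{reduction}, and $J \subset [0, \infty)$ is a compact interval. Implicit constants depend only on $d$ and $u$. We write $\cL = i\partial_{t} + \Delta$, $L^{r}(J) = L^{r}(J \times \R^{d})$ and $L^{q} L^{r}(J) = L^{q}(J; L^{r}(\R^{d}))$, and omit $J$ when it is clear.\medskip

\noindent \textbf{Strichartz estimates.} Call $(q,r)$ admissible if $2 \leq q, r \leq \infty$, $\frac{2}{q} + \frac{d}{r} = \frac{d}{2}$ and $(q,r,d) \neq (2, \infty, 2)$. Examples are $(\infty, 2)$, $(p,p)$ and, for $d \geq 3$, $(2, \frac{2d}{d - 2})$.

\begin{theorem}\label{str}
For admissible $(q,r)$, $(\tilde{q}, \tilde{r})$ and $s_{0} \in J$,
$$\| g \|_{L^{q} L^{r}(J)} \lesssim_{q, \tilde{q}} \| g(s_{0}) \|_{2} + \| \cL g \|_{L^{\tilde{q}'} L^{\tilde{r}'}(J)}.$$
\end{theorem}

\begin{pf} See \cite{KT}. \end{pf}

We need the following case of the Christ--Kiselev lemma \cite{CK}.

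\begin{lemma}\label{ck}
Let $J = [s_{0}, s_{1}]$, $H \in L^{p'}(J)$ and $G \in L^{2}(J)$. Suppose that $\| \int_{J'} e^{-is\Delta} H(s) ds \|_{2} \leq \| G \|_{L^{2}(J')}$ for all intervals $J' \subset J$. Then
$$\Big\| \int_{s_{0}}^{t} e^{i(t - s)\Delta} H(s) ds \Big\|_{L^{p}(J)} \lesssim \| G \|_{L^{2}(J)}.$$
\end{lemma}

\begin{pf} Normalize $\| G \|_{L^{2}(J)} = 1$. Bisect $J$ repeatedly, so that generation $n$ consists of $2^{n}$ intervals $J'$ with $\| G \|_{L^{2}(J')}^{2} = 2^{-n}$. Up to an interval on which $G$ vanishes, $[s_{0}, t]$ is a nonoverlapping union of such intervals, at most one from each generation. By Theorem \ref{str}, generation $n$ contributes at most
$$\Big( \sum_{J'} \Big\| e^{it\Delta} \int_{J'} e^{-is\Delta} H(s) ds \Big\|_{L^{p}(J)}^{p} \Big)^{1/p} \lesssim 2^{n/p - n/2}.$$
This is summable because $p > 2$. \end{pf}

\noindent \textbf{The parameters $N(t)$ and $\xi(t)$.} Put $t_{0} = 0$, $N_{k} = N(t_{k})$, $t_{k + 1} = t_{k} + \delta_{0} N_{k}^{-2}$ and $J_{k} = [t_{k}, t_{k + 1}]$. These intervals cover $[0, \infty)$. By Theorems \ref{reduction} and \ref{str},
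\begin{equation}\label{unit}
N_{k + 1} \sim N_{k}, \qquad \| u \|_{L^{p}(J_{k})} \sim 1, \qquad \| u \|_{L^{q} L^{r}(J_{k})} \lesssim_{q} 1
\end{equation}
for admissible $(q,r)$. Redefine $N$ and $\xi$ to be affine on each $J_{k}$, keeping their values at the $t_{k}$. Then \eqref{AP} persists with a larger $C(\eta)$, and $|N'| + |\xi'| \lesssim N^{3}$. Set
$$K(J) = \int_{J} N(t) \| u(t) \|_{p}^{p} \, dt, \qquad \kappa(J) = \sup_{J} N + K(J).$$
Thus $K(J_{k}) \sim N_{k} \sim \int_{J_{k}} N^{3} dt$. H\"older's inequality and \eqref{AP} give $N(t)^{2} \lesssim \| u(t) \|_{p}^{p}$, so
\begin{equation}\label{drift}
\int_{J} (|N'| + |\xi'|) \, dt \lesssim K(J).
\end{equation}

\noindent \textbf{Littlewood--Paley operators.} All frequencies are measured from $\xi(t)$. Let
$$D = -i\nabla - \xi(t), \qquad T_{h} g(t,x) = e^{ih \cdot D} g(t,x) = e^{-ih \cdot \xi(t)} g(t, x + h).$$
Note that $T_{h} F(u) = F(T_{h} u)$. If $\psi \in C_{c}^{\infty}(\R^{d})$ and $\lambda > 0$, then
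\begin{equation}\label{kernel}
\psi(D/\lambda) = \int \check{\psi}_{\lambda}(z) T_{z} \, dz, \qquad \check{\psi}_{\lambda}(z) = \lambda^{d} \check{\psi}(\lambda z),
\end{equation}
for a Schwartz function $\check{\psi}$. So these operators are bounded on every $L^{r}(\R^{d})$, uniformly in $t$ and $\lambda$. We have $[\cL, T_{h}] = (h \cdot \xi') T_{h}$ and $[\cL, \psi(D/\lambda)] = -i\lambda^{-1} \xi' \cdot (\nabla \psi)(D/\lambda)$. Hence by \eqref{drift},
\begin{equation}\label{comm}
\begin{aligned}
\| [\cL, T_{h}] g \|_{L^{1} L^{2}(J)} &\lesssim |h| K(J) \| g \|_{L^{\infty} L^{2}(J)}, \\
\| [\cL, \psi(D/\lambda)] g \|_{L^{1} L^{2}(J)} &\lesssim_{\psi} \lambda^{-1} K(J) \| g \|_{L^{\infty} L^{2}(J)}.
\end{aligned}
\end{equation}
Fix a smooth radial $\phi : \R^{d} \to [0,1]$, equal to $1$ for $|\zeta| \leq 1$ and to $0$ for $|\zeta| \geq 2$. Let $P_{\leq \lambda} = \phi(D/\lambda)$ and $P_{> \lambda} = 1 - P_{\leq \lambda}$. The kernel $\check{\phi}$ is real and has integral one.\medskip

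\noindent \textbf{A bilinear estimate.} For $g \in C(J; L^{2}) \cap L^{p}(J)$ with $\cL g \in L^{p'}(J) + L^{1} L^{2}(J)$, put
$$[g]^{2} = \| g \|_{L^{\infty} L^{2}(J)}^{2} + \sup_{b \in \R^{d}} \| (T_{b} g) \, \cL g \|_{L^{1}(J)}.$$
If such a $g$ has bounded frequency support, it is absolutely continuous in time with values in every $H^{s}$, and
\begin{equation}\label{mass}
\partial_{t} |g|^{2} = -2 \dv \im(\bar{g} \nabla g) + 2 \im(\bar{g} \cL g).
\end{equation}
By approximation, $\frac{d}{dt} \| g \|_{2}^{2} = 2 \im \int \bar{g} \cL g \, dx$ also holds without the support condition.

\begin{lemma}\label{bil}
Let $f = P_{\leq \nu} u$ and $\sigma \geq \max(8d\nu, K(J))$. For $g$ as above and $b \in \R^{d}$,
$$\| (T_{b} f) P_{> \sigma} g \|_{L^{2}(J)}^{2} \lesssim \frac{\nu^{d - 1}}{\sigma} \big( 1 + \| \im(\bar{f} \cL f) \|_{L^{1}(J)} \big) [g]^{2}.$$
\end{lemma}

\begin{pf} The argument applies equally to $f(t, x + b)$, so take $b = 0$. Write $\phi(\zeta/2) - \phi(\zeta)$ as a sum of $2d$ functions $\psi \in C_{c}^{\infty}$, each supported in a half space $\pm \zeta_{l} \geq \frac{1}{2d}$. Then $P_{> \sigma} g$ is the sum of the pieces $g_{\lambda} = \psi(D/\lambda) g$ over these $\psi$ and over $\lambda = \sigma, 2\sigma, 4\sigma, \ldots$. It suffices to prove the estimate for one piece, with $\lambda$ in place of $\sigma$ on the right. By symmetry suppose that the half space is $\zeta_{1} \geq \frac{1}{2d}$. By \eqref{kernel} and \eqref{comm},
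$$\| g_{\lambda} \|_{L^{\infty} L^{2}}^{2} + \| g_{\lambda} \cL g_{\lambda} \|_{L^{1}} \lesssim [g]^{2}.$$
For $s \in \R$ and $x', y' \in \R^{d - 1}$ let $\Phi(t, s, x', y') = g_{\lambda}(t, s, x') \bar{f}(t, s, y')$, and let
$$I(t) = \iint_{x_{1} > y_{1}} |g_{\lambda}(t,x)|^{2} |f(t,y)|^{2} dx \, dy.$$
Then $0 \leq I \lesssim [g]^{2}$. Applying \eqref{mass} to both factors,
$$\Big| I' - 2 \int \im(\bar{\Phi} \partial_{s} \Phi) \, ds \, dx' dy' \Big| \leq 2 \| g_{\lambda} \cL g_{\lambda} \|_{1} \| f \|_{2}^{2} + 2 \| g_{\lambda} \|_{2}^{2} \| \im(\bar{f} \cL f) \|_{1}.$$
The frequencies of $\Phi$ in $s$ are at least $\frac{\lambda}{2d} - 2\nu \geq \frac{\lambda}{4d}$. By Plancherel's theorem, the integral on the left is at least $\frac{\lambda}{4d} \int |\Phi|^{2}$. Bernstein's inequality in $y'$ gives $\| f g_{\lambda} \|_{2}^{2} \lesssim \nu^{d - 1} \int |\Phi|^{2}$. Now integrate over $J$. \end{pf}

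\section{Long Time Estimate for the Increments}

\begin{definition}
Let $w_{h} = T_{h} u - u$, and define
$$\| g \|_{Y(J)} = \sup_{b \in \R^{d}} \| |T_{b} u|^{2/d} g \|_{L^{2}(J)}, \qquad W(\nu, J) = \sup_{|h| \leq 1/\nu} \| w_{h} \|_{Y(J)}.$$
\end{definition}

\begin{theorem}\label{long}
For every compact interval $J \subset [0, \infty)$ and every $h \in \R^{d}$,
$$\| w_{h} \|_{L^{\infty} L^{2}(J)} + \| w_{h} \|_{Y(J)} \lesssim \inf_{t \in J} \| w_{h}(t) \|_{2} + |h| \kappa(J).$$
\end{theorem}

We start with some elementary facts. By \eqref{AP} and Plancherel's theorem, there is a bounded nondecreasing function $\omega$ with
\begin{equation}\label{omega}
\| w_{h}(t) \|_{2} \leq \omega(|h| N(t)), \qquad \lim_{s \to 0} \omega(s) = 0.
\end{equation}
The quantity $W(\nu, J)^{2}$ is nonincreasing in $\nu$ and subadditive in $J$. By H\"older's inequality,
\begin{equation}\label{trivial}
W(\nu, J)^{2} \leq 4 \| u \|_{L^{p}(J)}^{p}.
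\end{equation}
Each $T_{z}$ preserves the $Y$ norm, and $w_{z + h} = T_{z} w_{h} + w_{z}$. Also $|w_{z}|^{p} \leq (|u| + |T_{z} u|)^{4/d} |w_{z}|^{2}$. Therefore
\begin{equation}\label{growth}
\| w_{z} \|_{L^{p}(J)}^{p} \lesssim \| w_{z} \|_{Y(J)}^{2} \leq (1 + \nu |z|)^{2} W(\nu, J)^{2}.
\end{equation}

The first lemma says that $W$ controls the effect of truncating in frequency.

\begin{lemma}\label{trunc}
Let $v = P_{\leq \nu} u$, $\cC = P_{\leq \nu} F(u) - F(v)$ and $W = W(\nu, J)$. Then, on $J$,
$$\nu^{-2} \| Dv \|_{Y}^{2} + \| u - v \|_{L^{p}}^{p} + \| \cC v \|_{L^{1}} + \nu^{-1} \| \cC \, Dv \|_{L^{1}} \lesssim W^{2}.$$
\end{lemma}

\begin{pf} Put $g_{z} = T_{z} u - v$. By \eqref{kernel} and an integration by parts,
\begin{equation}\label{average}
g_{z} = w_{z} - \int \check{\phi}_{\nu}(h) w_{h} \, dh, \qquad Dv = i \int \nabla \check{\phi}_{\nu}(h) w_{h} \, dh.
\end{equation}
So by \eqref{growth} and Minkowski's inequality,
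\begin{equation}\label{gz}
\| g_{z} \|_{Y}^{2} + \| g_{z} \|_{L^{p}}^{p} \lesssim (1 + \nu |z|)^{2} W^{2}, \qquad \| \nu^{-1} Dv \|_{Y}^{2} + \| \nu^{-1} Dv \|_{L^{p}}^{p} \lesssim W^{2}.
\end{equation}
Since $g_{0} = u - v$, this bounds the first two terms.

Let $F'$ be the real linear derivative of $F$. Since $\check{\phi}_{\nu}$ is real and $\int \check{\phi}_{\nu}(z) g_{z} \, dz = 0$,
$$\cC = \int \check{\phi}_{\nu}(z) \Gamma_{z} \, dz, \qquad \Gamma_{z} = F(v + g_{z}) - F(v) - F'(v) g_{z}.$$
In every dimension $|\Gamma_{z}| \lesssim (|v| + |g_{z}|)^{4/d - 1} |g_{z}|^{2}$. Indeed, this is Taylor's theorem when $|g_{z}| \leq |v|/2$, and otherwise each term of $\Gamma_{z}$ is $O(|g_{z}|^{1 + 4/d})$. As $|v| \leq |T_{z} u| + |g_{z}|$, it follows that
$$(|v| + \nu^{-1} |Dv|) |\Gamma_{z}| \lesssim \big( |T_{z} u|^{4/d} + |g_{z}|^{4/d} \big) |g_{z}| \big( |g_{z}| + \nu^{-1} |Dv| \big).$$
By H\"older's inequality and \eqref{gz}, the right side has $L^{1}(J)$ norm $O((1 + \nu |z|)^{2} W^{2})$. Integrate against $|\check{\phi}_{\nu}(z)|$. \end{pf}

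Next we prove the theorem under the assumption that $W$ is small at one frequency.

\begin{lemma}\label{step}
There are $\beta \in (0,1)$ and $C_{1} \geq 1$ such that if $\kappa(J) \leq \beta \nu$ and $W(\nu, J) \leq \beta$, then for all $h$,
$$\| w_{h} \|_{L^{\infty} L^{2}(J)} + \| w_{h} \|_{Y(J)} \leq C_{1} \Big( \inf_{J} \| w_{h} \|_{2} + |h| K(J) + |h| \nu W(\nu, J) \Big).$$
\end{lemma}

\begin{pf} Write $w = w_{h}$, $V = |u|^{2/d} + |T_{h} u|^{2/d}$ and
$$Z = \inf_{J} \| w \|_{2} + |h| K(J) + \| w \|_{Y} < \infty.$$
Since $|F(T_{h} u) - F(u)| \lesssim V^{2} |w|$, \eqref{comm} shows that
\begin{equation}\label{weq}
\cL w = V G + e, \qquad \| G \|_{L^{2}} + \| e \|_{L^{1} L^{2}} \lesssim Z.
\end{equation}
Also $\| V T_{b} w \|_{L^{2}} \leq 2Z$, so $\| (T_{b} w) \cL w \|_{L^{1}} \lesssim Z^{2} + Z \| w \|_{L^{\infty} L^{2}}$ for all $b$. The case $b = 0$ and the mass identity give $\| w \|_{L^{\infty} L^{2}}^{2} \lesssim Z^{2} + Z \| w \|_{L^{\infty} L^{2}}$. Hence
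\begin{equation}\label{wZ}
\| w \|_{L^{\infty} L^{2}} \leq [w] \lesssim Z.
\end{equation}

We claim that for suitable constants $A \geq 1$ and $\beta$, and with $\sigma = A\nu$,
\begin{equation}\label{high}
\| P_{> \sigma} w \|_{Y} \leq Z/2.
\end{equation}
This suffices. Indeed $P_{\leq \sigma} w = \int_{0}^{1} T_{sh} (ih \cdot D) P_{\leq \sigma} u \, ds$, so by Lemma \ref{trunc},
$$\| P_{\leq \sigma} w \|_{Y} \lesssim |h| \sigma W(\sigma, J) \leq A |h| \nu W(\nu, J).$$
Insert this and \eqref{high} in the definition of $Z$, absorb $Z/2$, and use \eqref{wZ}. In the proof of \eqref{high}, implicit constants do not depend on $A$ or $\beta$.\medskip

\noindent \emph{Case $d \leq 2$.} Take $A \geq 8d$ and $f = P_{\leq \nu} u$. Since $\bar{f} F(f)$ is real, Lemma \ref{trunc} and \eqref{comm} give
$$\| \im(\bar{f} \cL f) \|_{L^{1}} \lesssim \beta^{2} + K(J)/\nu \lesssim 1, \qquad \| u - f \|_{L^{p}}^{p} \lesssim \beta^{2}.$$
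By Bernstein's inequality $|f| \lesssim \nu^{d/2}$. As $2/d \geq 1$, this yields $|u|^{2/d} \lesssim \nu^{1 - d/2} |f| + |u - f|^{2/d}$. Apply Lemma \ref{bil} to the first term and H\"older's inequality to the second. For every $g$ as in that lemma,
\begin{equation}\label{smooth}
\| P_{> \sigma} g \|_{Y} \lesssim A^{-1/2} [g] + \beta^{2/(d + 2)} \| P_{> \sigma} g \|_{L^{p}}.
\end{equation}

We use \eqref{smooth} twice. For a free solution $g = e^{it\Delta} g_{0}$, together with Theorem \ref{str}, it gives $\| V P_{> \sigma} e^{it\Delta} g_{0} \|_{L^{2}(J)} \lesssim \| g_{0} \|_{2}$. By duality,
$$\Big\| \int_{J'} e^{-is\Delta} P_{> \sigma}(VG)(s) \, ds \Big\|_{2} \lesssim \| G \|_{L^{2}(J')} \qquad (J' \subset J).$$
By \eqref{comm}, \eqref{weq} and \eqref{wZ}, $\cL P_{> \sigma} w - P_{> \sigma}(VG)$ is $O(Z)$ in $L^{1} L^{2}$. So Duhamel's formula, Lemma \ref{ck} and Theorem \ref{str} give $\| P_{> \sigma} w \|_{L^{p}} \lesssim Z$. Now \eqref{smooth} with $g = w$ reads
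$$\| P_{> \sigma} w \|_{Y} \lesssim (A^{-1/2} + \beta^{2/(d + 2)}) Z.$$
This proves \eqref{high} for large $A$ and small $\beta$.\medskip

\noindent \emph{Case $d \geq 3$.} Take $A = 1$. Since $\| V \|_{L^{\infty} L^{d}} \lesssim 1$, the term $VG$ is $O(Z)$ in $L^{2} L^{2d/(d + 2)}$. The endpoint Strichartz estimate gives
\begin{equation}\label{endpoint}
\| w \|_{L^{2} L^{2d/(d - 2)}} \lesssim Z.
\end{equation}
Let $\eta > 0$ and $R \geq 1$. For $t \in J_{k}$ put
$$f_{k} = P_{\leq R N_{k}} u, \qquad U = |u - f_{k}| + |u| \mathbf{1}_{\{ |u| \leq N_{k}^{d/2}/R \}}.$$
By \eqref{AP} we can fix $R = R(\eta)$ so that $\| U(t) \|_{2} \leq \eta$ for all $t$. At a point where $|u| > 2U$ we have $N_{k}^{d/2}/R < |u| \leq 2|f_{k}|$. As $2/d < 1$, it follows that
$$|u|^{2/d} \lesssim U^{2/d} + R N_{k}^{1 - d/2} |f_{k}| \qquad \text{on } J_{k} \times \R^{d}.$$
By \eqref{unit} and \eqref{comm}, $\| f_{k} \cL f_{k} \|_{L^{1}(J_{k})} \lesssim \| u \|_{L^{p}(J_{k})}^{p} + K(J_{k})/N_{k} \lesssim 1$. All but two of the $J_{k}$ that meet $J$ lie inside $J$, so over these intervals $\sum N_{k} \lesssim \kappa(J) \leq \beta \nu$. In particular, if $\beta$ is small in terms of $R$, Lemma \ref{bil} applies to $f_{k}$ on each $J \cap J_{k}$ with $\sigma = \nu$. Using it for the terms with $f_{k}$, and \eqref{endpoint} for the term with $U$,
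$$\| P_{> \nu} w \|_{Y}^{2} \lesssim \eta^{4/d} Z^{2} + \sum_{k} R^{2} N_{k}^{2 - d} \frac{(R N_{k})^{d - 1}}{\nu} Z^{2} \lesssim (\eta^{4/d} + R^{d + 1} \beta) Z^{2}.$$
Choosing first $\eta$ and then $\beta$ small proves \eqref{high}. \end{pf}

The smallness of $W$ follows by induction on frequency. Passing from $\nu$ to $n\nu$ gains a factor $n$ in Lemma \ref{step}, while joining $n$ time intervals costs only $\sqrt{n}$.

\begin{lemma}\label{induct}
There is $\epsilon \in (0, \beta)$ such that $K(J) \leq \epsilon \mu$ implies $W(\mu, J) \leq \beta$.
\end{lemma}

\begin{pf} Fix an integer $n \geq 9 C_{1}^{2}$ and put $\beta' = \beta/\sqrt{n}$. Fix $0 < \gamma \leq \frac{\beta}{2n}$ with $C_{1} \omega(\gamma) \leq \beta'/3$, and let $\epsilon \leq \gamma$ be small in terms of these constants. We show that $K(J) \leq \epsilon \mu$ implies $W(\mu, J) \leq \beta'$.

Suppose first that $\sup_{J} N > \gamma \mu$. By \eqref{drift}, $N \geq \gamma \mu/2$ throughout $J$. So by \eqref{trivial},
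$$W(\mu, J)^{2} \leq \frac{8 K(J)}{\gamma \mu} \leq \frac{8\epsilon}{\gamma} \leq (\beta')^{2}.$$
For subintervals of a fixed $[0,T]$, this case covers all $\mu < \min_{[0,T]} N$. It therefore suffices to deduce the assertion for $\mu$ from the assertion for $\nu = \mu/n$, and we may assume $\sup_{J} N \leq \gamma \mu$.

Cut $J$ into $n$ intervals on which $K \leq \epsilon \nu$. Subadditivity gives $W(\nu, J) \leq \sqrt{n} \beta' = \beta$. Also $\kappa(J) \leq 2\gamma n \nu \leq \beta \nu$. By Lemma \ref{step} and \eqref{omega},
$$W(\mu, J) \leq C_{1} \big( \omega(\gamma) + \epsilon + \beta'/\sqrt{n} \big) \leq \beta'.$$
This closes the induction. \end{pf}

\begin{pf}[Proof of Theorem \ref{long}] Take $\nu = \kappa(J)/\epsilon$. By Lemma \ref{induct} the hypotheses of Lemma \ref{step} hold, and its conclusion is the required bound. \end{pf}

\section{Smoothing the Frequency Scale}

The Morawetz weight must follow the spatial scale of $u$, and each change of scale produces an error. We therefore replace $N_{k}$ by a sequence of small total variation. The next lemma is a closed form of the smoothing algorithm in \cite[Section 4]{D}. The formula is known in mathematical morphology as an opening.

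\begin{lemma}\label{open}
For each integer $m \geq 1$ there is a sequence $(\tN_{k})_{k \geq 0}$ with the following properties.

1. $c(m) N_{k} \leq \tN_{k} \leq N_{k}$, where $c(m) > 0$.

2. If $\tN_{k + 1} \neq \tN_{k}$, then $\tN_{k + 1} \sim \tN_{k} \sim N_{k}$, uniformly in $m$.

3. For every $n$, $\sum_{k < n} |\tN_{k + 1} - \tN_{k}| \leq 1 + \frac{2}{m} \sum_{k < n} \tN_{k}$.
\end{lemma}

\begin{pf} Call a set of $m$ consecutive nonnegative integers a block, and define
$$\tN_{k} = \max_{\text{blocks } I \ni k} \ \min_{l \in I} N_{l}.$$
Property 1 follows from $N_{k + 1} \sim N_{k}$.

Suppose $\tN_{k + 1} > \tN_{k}$. An optimal block for $k + 1$ cannot contain $k$, so it starts at $k + 1$. Shift it one step to the left. The minimum of $N_{l}$ on the new block is at most $\tN_{k}$, and only the new entry $N_{k}$ can be that small. Thus $N_{k} = \tN_{k} < \tN_{k + 1} \leq N_{k + 1}$. The case $\tN_{k + 1} < \tN_{k}$ is symmetric. This proves property 2.

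For $0 < \lambda < 1$ the set $S_{\lambda} = \{ k : \tN_{k} > \lambda \}$ is a union of blocks, so each of its maximal runs has length at least $m$. Hence
$$\sum_{k < n} |\mathbf{1}_{S_{\lambda}}(k + 1) - \mathbf{1}_{S_{\lambda}}(k)| \leq 1 + \frac{2}{m} \sum_{k < n} \mathbf{1}_{S_{\lambda}}(k),$$
where the $1$ accounts for a run containing $n$. Integrating in $\lambda$ gives property 3. \end{pf}

\section{Interaction Morawetz Estimate in All Dimensions}

\begin{theorem}\label{mor}
Let $\Lambda$ be sufficiently large, $v = P_{\leq \Lambda} u$ and $\cE = \cL v + F(v)$. Then for $J = [0, t_{n}]$, uniformly in $n$ and $\Lambda$,
$$K(J) \lesssim \big( 1 + \| Dv \|_{L^{\infty} L^{2}(J)} \big) \big( 1 + \| \cE v \|_{L^{1}(J)} \big) + \| \cE \, Dv \|_{L^{1}(J)}.$$
\end{theorem}

\begin{pf} Let $\Theta = (\| Q \|_{2}/m_{0})^{4/d} > 1$, and fix $0 < \eta \leq \frac{1}{6}$ with
\begin{equation}\label{gap}
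(1 - \eta)^{4} \Theta > 1 + \eta.
\end{equation}
We will choose a small $\delta$, then a large $R$, then a large $m$. Until then, constants are independent of all three. Let $\ell(t)$ be affine on each $J_{k}$, with $\ell(t_{k}) = R/\tN_{k} \geq 1$. By Lemma \ref{open}, on $J_{k}$ we have $\ell \sim R/\tN_{k} \gtrsim R/N(t)$ and $|\ell'| \sim R |\tN_{k + 1} - \tN_{k}|$, and therefore
\begin{equation}\label{cost}
\int_{J_{k}} \Big( \frac{1}{\ell^{3}} + \frac{(\ell')^{2}}{\ell} \Big) dt \lesssim \frac{\tN_{k}}{R^{3}} + R |\tN_{k + 1} - \tN_{k}|.
\end{equation}
The weight $a(t,z) = (\ell(t)^{2} + |z|^{2})^{1/2}$ satisfies
\begin{equation}\label{weight}
|\nabla a| \leq 1, \quad \nabla^{2} a \geq \frac{\ell^{2}}{a^{3}} \mathrm{Id}, \quad 0 \leq \Delta a \leq \frac{d}{\ell}, \quad |\Delta^{2} a| \lesssim \frac{1}{\ell^{3}}, \quad \partial_{t} \nabla a = -\frac{\ell \ell' z}{a^{3}}.
\end{equation}
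Put $\rho = |v|^{2}$, $j = \im(\bar{v} \nabla v)$, $S = \re(\nabla \bar{v} \otimes \nabla v)$ and
$$M(t) = \iint \nabla a(t, x - y) \cdot j(x) \rho(y) \, dx \, dy.$$
In all double integrals below, $a$ is evaluated at $z = x - y$.\medskip

\noindent \emph{Step 1: the identity.} The function $v$ is absolutely continuous in time with values in every $H^{s}$, and $\cL v = -F(v) + \cE$. Hence
\begin{align*}
\partial_{t} \rho &= -2 \dv j + 2 \im(\bar{v} \cE), \\
\partial_{t} j &= -2 \dv S + \tfrac{1}{2} \nabla \Delta \rho + \tfrac{2}{d + 2} \nabla |v|^{p} + \re(\bar{\cE} \nabla v - \bar{v} \nabla \cE).
\end{align*}
Integrating by parts and symmetrizing in $x$ and $y$,
\begin{equation}\label{identity}
\begin{aligned}
M' = {} & \iint \tr(B \, \nabla^{2} a) - \frac{2}{d + 2} \iint \Delta a \, |v(x)|^{p} \rho(y) - \frac{1}{2} \iint \Delta^{2} a \, \rho(x) \rho(y) \\
& + \frac{1}{2} \iint \partial_{t} \nabla a \cdot \big( j(x) \rho(y) - j(y) \rho(x) \big) + \mathrm{Err},
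\end{aligned}
\end{equation}
where
\begin{align*}
B &= S(x) \rho(y) + S(y) \rho(x) - j(x) \otimes j(y) - j(y) \otimes j(x), \\
\mathrm{Err} &= \iint \nabla a \cdot \big[ \re(\bar{\cE} \nabla v - \bar{v} \nabla \cE)(x) \rho(y) + 2 j(x) \im(\bar{v} \cE)(y) \big].
\end{align*}

If $v$ and $\cE$ are both multiplied by $e^{-ix \cdot \xi(t)}$, the expressions paired with $\nabla a$ in $M$ and $\mathrm{Err}$ change by
$$-\xi(t) \rho(x) \rho(y) \quad \text{and} \quad -2 \xi(t) \big[ \im(\bar{v} \cE)(x) \rho(y) + \rho(x) \im(\bar{v} \cE)(y) \big].$$
These are symmetric in $x, y$ and $\nabla a$ is odd, so $M$ and $\mathrm{Err}$ are unchanged. Make this substitution and integrate the term with $\nabla \cE$ by parts. This gives
\begin{equation}\label{err}
|M| \lesssim \| Dv \|_{2}, \qquad |\mathrm{Err}| \lesssim \| \cE \, Dv \|_{1} + (1 + \| Dv \|_{2}) \| \cE v \|_{1}.
\end{equation}

\noindent \emph{Step 2: positivity.} For $\theta \in \R^{d}$ we have $(\theta \cdot j)^{2} \leq \rho \, S\theta \cdot \theta$. It follows that the matrix $B$ is nonnegative, and that
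$$|j(x) \rho(y) - j(y) \rho(x)|^{2} \leq \rho(x) \rho(y) \tr B.$$
So the fourth integrand in \eqref{identity} is at most $\eta \ell^{2} a^{-3} \tr B + C (\ell')^{2} |z|^{2} a^{-3} \rho(x) \rho(y)$ in absolute value. Using \eqref{weight}, $|z|^{2} a^{-3} \leq 1/\ell$ and $\| v \|_{2} \leq m_{0}$, we obtain
\begin{equation}\label{lower}
M' - \mathrm{Err} \geq (1 - \eta) \iint \frac{\ell^{2}}{a^{3}} \tr B - \frac{2d \, m_{0}^{2}}{(d + 2) \ell} \| v \|_{p}^{p} - C \Big( \frac{1}{\ell^{3}} + \frac{(\ell')^{2}}{\ell} \Big).
\end{equation}

\noindent \emph{Step 3: restriction to one ball.} Let $\chi(x) = \phi\big( 2(x - x(t))/(\eta \ell) \big)$. Since $\ell \gtrsim R/N(t)$ and $N(t) \leq 1$, \eqref{AP} shows that for $R$ and $\Lambda$ large in terms of $\delta$,
\begin{equation}\label{close}
\| u - v \|_{2} + \| u - \chi v \|_{2} \leq \delta \qquad \text{for all } t.
\end{equation}
We take $\delta$ small enough that this forces $\| \chi v \|_{2}^{2} \geq (1 - \eta) m_{0}^{2}$.

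On the support of $\chi(x) \chi(y)$ we have $|z| \leq 2\eta \ell$, so $\ell^{2}/a^{3} \geq (1 - \eta)/\ell$ there. Put $\tilde{v} = e^{-ix \cdot \zeta} v$ with $\zeta = \| \chi v \|_{2}^{-2} \int \chi^{2} j$. Then
$$\iint \chi(x)^{2} \chi(y)^{2} \tr B = 2 \| \chi v \|_{2}^{2} \| \chi \nabla v \|_{2}^{2} - 2 \Big| \int \chi^{2} j \Big|^{2} = 2 \| \chi v \|_{2}^{2} \| \chi \nabla \tilde{v} \|_{2}^{2}.$$
By an integration by parts and Theorem \ref{GN},
$$\| \chi \nabla \tilde{v} \|_{2}^{2} = \| \nabla(\chi \tilde{v}) \|_{2}^{2} + \int \chi \Delta \chi \, \rho \geq \frac{d \, \Theta}{d + 2} \| \chi v \|_{p}^{p} - \frac{C}{\ell^{2}}.$$
Since $\tr B \geq 0$ everywhere, \eqref{lower} now gives
\begin{equation}\label{lower2}
M' - \mathrm{Err} \geq \frac{2d \, m_{0}^{2}}{(d + 2) \ell} \Big[ (1 - \eta)^{3} \Theta \| \chi v \|_{p}^{p} - \| v \|_{p}^{p} \Big] - C \Big( \frac{1}{\ell^{3}} + \frac{(\ell')^{2}}{\ell} \Big).
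\end{equation}

Let $(q,r)$ be the admissible pair with $q = 2 + \frac{3}{d}$. H\"older's inequality gives $\| g \|_{p}^{p} \leq \| g \|_{2}^{1/d} \| g \|_{r}^{q}$. Apply it to the two differences in \eqref{close}. For almost every $t$ this yields
$$\| \chi v \|_{p}^{p} \geq (1 - \eta) \| u \|_{p}^{p} - C \delta^{1/d} \| u \|_{r}^{q}, \qquad \| v \|_{p}^{p} \leq (1 + \eta) \| u \|_{p}^{p} + C \delta^{1/d} \| u \|_{r}^{q}.$$
By \eqref{gap}, the square bracket in \eqref{lower2} is at least $c \| u \|_{p}^{p} - C \delta^{1/d} \| u \|_{r}^{q}$ with $c > 0$.\medskip

\noindent \emph{Step 4: summation.} Integrate \eqref{lower2} over $J_{k}$. By \eqref{unit} and \eqref{cost}, there are $c_{2}, C_{2} > 0$ with
$$\int_{J_{k}} (M' - \mathrm{Err}) \, dt \geq \big( 3c_{2} - C_{2} \delta^{1/d} - C_{2} R^{-2} \big) \frac{\tN_{k}}{R} - C_{2} R |\tN_{k + 1} - \tN_{k}|.$$
Choose $\delta$, and then $R$ and the lower bound on $\Lambda$, so that \eqref{close} holds and the parenthesis is at least $2c_{2}$. Then choose $m \geq 2 C_{2} R^{2}/c_{2}$. Summing over $k < n$ and using Lemma \ref{open},
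$$M(t_{n}) - M(0) - \int_{J} \mathrm{Err} \, dt \geq \frac{c_{2}}{R} \sum_{k < n} \tN_{k} - C_{2} R.$$
The parameters $R$ and $m$ are now fixed in terms of $u$, and $\sum_{k < n} \tN_{k} \geq c(m) \sum_{k < n} N_{k} \gtrsim K(J)$. The theorem follows from \eqref{err}. \end{pf}

\section{Proof of Theorem \ref{main}}

It remains to prove the following.

\begin{theorem}
No solution has the properties listed in Theorem \ref{reduction}.
\end{theorem}

\begin{pf} Suppose first that $\int_{0}^{\infty} N^{3} dt = \infty$. Let $J = [0, t_{n}]$ and $K = K(J)$, so that $K \to \infty$ as $n \to \infty$. Fix $A \geq 1$, and apply Theorem \ref{mor} with $\Lambda = AK$. Below, $o(\cdot)$ refers to $n \to \infty$ with $A$ fixed, and the constants in $\lesssim$ do not depend on $A$.

By \eqref{average}, \eqref{omega} and dominated convergence,
$$\| Dv \|_{L^{\infty} L^{2}} \leq \Lambda \int |\nabla \check{\phi}(h)| \, \omega(|h|/\Lambda) \, dh = o(K).$$
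For large $n$ we have $\kappa(J) \leq 2K$, so Theorem \ref{long} gives
$$W := W(\Lambda, J) \lesssim \omega(1/\Lambda) + A^{-1} = o(1) + A^{-1}.$$
In the notation of Lemma \ref{trunc}, $\cE = -\cC + [\cL, P_{\leq \Lambda}] u$. That lemma and \eqref{comm} give
\begin{align*}
\| \cE v \|_{L^{1}} &\lesssim W^{2} + A^{-1} \lesssim 1, \\
\| \cE \, Dv \|_{L^{1}} &\lesssim \Lambda W^{2} + A^{-1} \| Dv \|_{L^{\infty} L^{2}} \lesssim K/A + o(K).
\end{align*}
Theorem \ref{mor} now says that $K \lesssim K/A + o(K)$. This is false when $A$ is large.\medskip

Suppose next that $\int_{0}^{\infty} N^{3} dt < \infty$. Then $\sum N_{k} < \infty$, so $N(t) \to 0$ and $\kappa([t, \infty)) \to 0$ as $t \to \infty$. By \eqref{omega}, $\| w_{h}(T) \|_{2} \to 0$ as $T \to \infty$ for each fixed $h$. Apply Theorem \ref{long} on $[t,T]$ and let $T \to \infty$. This gives $\| w_{h}(t) \|_{2} \lesssim |h| \kappa([t, \infty))$. Divide by $|h|$ and let $h \to 0$ along the coordinate axes. By Plancherel's theorem and Fatou's lemma, $u(t) \in H^{1}$ for all $t \geq 0$, and
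$$\| Du(t) \|_{2} \lesssim \kappa([t, \infty)) \to 0.$$
By \eqref{gal} and Theorem \ref{local}, $E(e^{-ix \cdot \xi_{0}} u(s))$ is independent of $s$ for each fixed $\xi_{0}$. Take $\xi_{0} = \xi(t)$. With $\Theta = (\| Q \|_{2}/m_{0})^{4/d} > 1$, Theorem \ref{GN} gives
$$\frac{d (\Theta - 1)}{2(d + 2)} \| u(0) \|_{p}^{p} \leq E(e^{-ix \cdot \xi(t)} u(0)) = E(e^{-ix \cdot \xi(t)} u(t)) \leq \frac{1}{2} \| Du(t) \|_{2}^{2}.$$
Letting $t \to \infty$ shows that $u(0) = 0$, contrary to $m_{0} > 0$. \end{pf}

\end{document}
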